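\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ff{{\mathcal F}}
\def\cc{{\mathcal C}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}
\title{On Miura Transformations of Large Order and\\ Commuting Nonlinear Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two problems on nonlinear differential substitutions in one unknown.
The first is to bound the order of the Miura transformations onto a given scalar evolution equation.
We prove that an equation of order $k\geq2$ admits a Miura transformation of order greater than $2k-2$ if and only if a point transformation makes it linear or of Burgers type.
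Earlier bounds, due to Khabirov and Igonin, concern individual equations.
The second is to extend Ritt's theorem on permutable rational functions to differential rational functions.
We prove that two commuting differential rational functions of positive order either have, up to a semiconjugacy, iterates that differ by a M\"obius transformation, or come from commuting linear differential operators through $y=\psi^n$ or $y=\psi'/\psi$.
Applications to autosubstitutions and to differential polynomials are given.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of differential equations is to find which equations are related by a change of the unknown function.
The most useful changes are often not invertible.
The Cole--Hopf substitution $v=u_x/u$ sends the heat equation to the Burgers equation, and Miura's substitution $v=u_x-u^2$ sends the modified Korteweg--de Vries equation to the Korteweg--de Vries (KdV) equation \cite{Miura}.
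In general, a substitution $v=P(x,t,u,u_x,\ldots)$ that sends one evolution equation to another is called a Miura transformation onto the second equation.
To list the Miura transformations onto a given equation, one first needs to know how large their order can be.

Drinfeld and Sokolov constructed Miura transformations onto the KdV equation from homogeneous spaces \cite{DS}.
Khabirov showed that the translation invariant ones have order at most $3$ (see \cite[Section 4.2]{Igonin}).
In 2005, Igonin related Miura transformations to actions of the Wahlquist--Estabrook algebra of the equation, and deduced the following bounds \cite{Igonin}:
\begin{quote}
Every Miura transformation onto the KdV equation has order at most $3$, and every Miura transformation onto $v_t=v^{5/2}v_{xxxxx}$ has order at most $5$.
\end{quote}
This method requires the algebra to be computed for each equation.
Among substitutions of first order, Startsev classified those that relate families of equations depending on an arbitrary function \cite{Startsev}, and Novikov classified those that send an equation to itself \cite{Novikov}.

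Linear equations and their Cole--Hopf transforms admit Miura transformations of every order.
Are there any other such equations?
We show that there are none.
In fact, for every other equation of order $k\geq2$, integrable or not, the order of a Miura transformation is at most $2k-2$ (Theorem \ref{th-miura}).
A condition on three coefficients of the linearized equation lowers the bound to $k$, which recovers both of Igonin's bounds.
No general bound can be smaller than $k$, but for $k\geq3$ we do not determine the optimal one.
As in \cite{Igonin}, our transformations do not change $x$ and $t$.

Differential substitutions can be composed, so one can also ask when two of them commute.
Two special cases are classical.
Commuting rational functions were studied by Julia \cite{Julia} and Fatou \cite{Fatou}, and Ritt \cite{Ritt1923} proved that in degree at least two they have a common iterate unless they come from multiplication formulas for periodic functions.
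Commuting linear differential operators are the subject of the theory of Burchnall and Chaundy \cite{BC}.
We know of no earlier classification that allows both nonlinearity and derivatives.
Theorem \ref{th-ritt} gives one for arbitrary differential rational functions.
Its exceptional pairs are again obtained from linear ones, by a power map or by the Cole--Hopf substitution.

The proof of Theorem \ref{th-miura} compares coefficients of linearized operators, as is usual in the symmetry approach to integrability \cite{MSS}.
The proof of Theorem \ref{th-ritt} uses the differential L\"uroth theorem, much as Ritt used common right factors in \cite{Ritt1923}, and a dimension count familiar from difference algebra \cite{Cohn}.
Its main tool is a limit of Hessians along backward orbits, a formal counterpart of the non-stationary normal forms of \cite{GK}.

Section 2 collects notation and auxiliary results.
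Miura transformations are treated in Section 3, and commuting differential rational functions in Section 4.
Section 5 contains two applications.

\section{Preliminaries}

For background in differential algebra we refer to \cite{Kolchin1973,Ritt1950}.

\subsection{Differential functions and their linearizations}

Let $u$ be an unknown with derivatives $u_0=u,u_1,u_2,\ldots$. We use two settings.
\begin{itemize}
\item In Section 3, $\ff$ consists of the analytic functions of $(x,t)$, and a {\it differential function} of $u$ is an analytic function of $x$, $t$ and finitely many $u_i$.
All statements are local near a generic point, so we may divide by nonzero functions.
\item In Sections 2.2, 2.3 and 4, $\ff$ is an ordinary differentially closed field of characteristic $0$ with field of constants $\cc$.
A {\it differential function} of the differential indeterminate $u$ is an element of the algebraic closure of $\ff\langle u\rangle=\ff(u_0,u_1,\ldots)$.
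\end{itemize}

In both settings $\partial$ is the total derivative and $f'=\partial f$.
The {\it order} of $f$ is the largest $N$ with $f_{u_N}\neq0$, and it is $-\infty$ for $f\in\ff$.
The {\it separant} and the {\it linearization} of $f$ are
$$S_f=f_{u_N},\qquad \ell_f=\sum_if_{u_i}\partial^i .$$
We also put $\ell_{\log f}=f^{-1}\ell_f$.
If the unknown has to be named, we write $\ord(f/u)$, $S_{f/u}$ and $\ell_{f/u}$.
We have $\ell_{f'}=\partial\ell_f$.
If $w\notin\ff$ is a differential function of $v$, and $v\notin\ff$ is one of $u$, then
$$\ell_{w/u}=\ell_{w/v}\ell_{v/u},\qquad \ord(w/u)=\ord(w/v)+\ord(v/u).$$
Let $\A_n$ be the set of functions $\alpha u_n+\beta$ with $\alpha,\beta$ of order less than $n$.
If $\ord f<n$, then $f'\in\A_n$.

We denote by $\Psi(E)=E((\partial^{-1}))$ the skew field of pseudo-differential operators over a differential field $E$.

\subsection{Simple differential fields}

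A field $\ff\langle u\rangle$, with $u$ a differential indeterminate, will be called {\it simple}.

\begin{theorem}[Differential L\"uroth theorem, {\cite[Chapter II]{Ritt1950}}, \cite{Kolchin1947}]\label{th-luroth}
Every differential field $E$ with $\ff\subsetneq E\subseteq\ff\langle u\rangle$ is simple.
Any two generators of $E$ differ by a M\"obius transformation over $\ff$.
\end{theorem}

If $v$ is a differential function of $u$ of order $N$, then $u_0,\ldots,u_{N-1},v_0,v_1,\ldots$ is a transcendence basis of the algebraic closure of $\ff\langle u\rangle$ over $\ff$.
In particular, this closure has transcendence degree $N$ over $\ff\langle v\rangle$.

For $P\in\ff\langle y\rangle$ of order $N$, let $\deg P$ be its degree as a rational function of $y_N$.
If $N\geq1$ and $R\in\ff(y)\setminus\ff$, then $\partial^NR$ is affine in $y_N$. Hence
\begin{equation}\label{eq-deg}
\deg(R\circ P)=\deg R\cdot\deg P,\qquad \deg(P\circ R)=\deg P.
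\end{equation}

\subsection{Towers and limits of Hessians}

Let $\Psi_2(E)$ be the set of formal sums $\Gamma=\sum c_{ij}\,\partial^i\otimes\partial^j$ with $c_{ij}\in E$ and $i,j$ bounded above.
The {\it degree} of $\Gamma$ is the largest $i+j$ with $c_{ij}\neq0$, and $c_{00}$ is its {\it constant term}.
We put $(\sum x_i\partial^i)\otimes(\sum y_j\partial^j)=\sum x_iy_j\,\partial^i\otimes\partial^j$ and think of $\Gamma$ as a bilinear operator.
An operator $X\in\Psi(E)$ can be inserted in both arguments, and differential operators act on the left by the Leibniz rule:
$$\Gamma[X]=\sum c_{ij}\,\partial^iX\otimes\partial^jX,\qquad
\partial\cdot(X\otimes Y)=\partial X\otimes Y+X\otimes\partial Y.$$
These operations commute, and $\Gamma[X][Y]=\Gamma[XY]$.

For a differential function $v\notin\ff$ of $u$, set
$$H_{v/u}=\sum_{i,j}v_{u_iu_j}\,\partial^i\otimes\partial^j,\qquad \Gamma_{v/u}=H_{v/u}[\ell_{v/u}^{-1}].$$
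Then $\Gamma_{v/u}$ is symmetric and involves only terms with $i,j\leq0$.
Its constant term is $v_{u_Nu_N}/v_{u_N}^2$, where $N=\ord(v/u)$.
The chain rule $H_{w/u}=H_{w/v}[\ell_{v/u}]+\ell_{w/v}\cdot H_{v/u}$ gives
\begin{equation}\label{eq-chain}
\Gamma_{w/u}=\Gamma_{w/v}+\ell_{w/v}\cdot\Gamma_{v/u}[\ell_{w/v}^{-1}],
\end{equation}
and the last term has degree at most $-\ord(w/v)$.

A {\it tower} is an increasing union $T=\bigcup_n\ff\langle u^{(n)}\rangle$ of simple fields such that $\ord(u^{(0)}/u^{(n)})\to\infty$.
Let $\overline T$ be its algebraic closure.
Automorphisms are always differential and fix $\ff$.

\begin{lemma}\label{lm-tower}
For $w\in\overline T\setminus\ff$, each coefficient of $\Gamma_{w/u^{(n)}}$ is independent of $n$ for large $n$.
The limit $\Gamma_w$ has the following properties.
\begin{enumerate}
\item[1)] If $w\in T$, then $\Gamma_w\in\Psi_2(T)$.
\item[2)] If $w$ is a differential function of $v\in\overline T$, then
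\begin{equation}\label{eq-law}
\Gamma_w[\ell_{w/v}]=H_{w/v}+\ell_{w/v}\cdot\Gamma_v,
\end{equation}
and $\Gamma_w-\Gamma_{w/v}$ has degree at most $-\ord(w/v)$.
\item[3)] $\sigma(\Gamma_w)=\Gamma_{\sigma w}$ for every automorphism $\sigma$ of $\overline T$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq-chain}), for $n'\geq n$ the difference $\Gamma_{w/u^{(n')}}-\Gamma_{w/u^{(n)}}$ has degree at most $-\ord(w/u^{(n)})$.
So the limit exists, and 1) is clear.
Passing to the limit in (\ref{eq-chain}) gives 2).
By 2), $\Gamma_{\sigma w}$ is also the limit of $\Gamma_{\sigma w/\sigma u^{(n)}}=\sigma(\Gamma_{w/u^{(n)}})$, which gives 3).
\end{proof}

The next lemma will show that certain coefficients of $\Gamma_w$ lie in $\ff$.

\begin{lemma}\label{lm-const}
Let $z$ be a differential function of $u$ of order $N\geq1$ whose separant $S$ has order less than $N$.
Let $f$ be a differential function of $u$, or the logarithm of one.
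Suppose that $\ell_{f/u}\ell_{z/u}^{-1}=\sum_{i\geq1}b_i\partial^{-i}$ and that $b_1,\ldots,b_d$ are algebraic over $\ff\langle z\rangle$.
Then $b_1,\ldots,b_d\in\ff$.
\end{lemma}
\begin{proof}
Let $Y$ and $Z_i$ be the partial derivatives with respect to $u_{N-1}$ and $z_i$ in the coordinates $u_0,\ldots,u_{N-1},z_0,z_1,\ldots$.
They commute, and $Z_iS=0$.
For every $g$,
$$\ell_{g/u}\ell_{z/u}^{-1}=\sum_{i\geq0}(Z_ig)\partial^i+S^{-1}(Yg)\,\partial^{-1}+\cdots .$$
Take $g=\partial^jf$ with $0\leq j<d$.
The left side is then $\partial^j\sum_ib_i\partial^{-i}$, whose coefficients down to $\partial^{-1}$ involve only $b_1,\ldots,b_{j+1}$ and their derivatives.
So all $Z_ig$ and $c_j=S^{-1}Yg$ are algebraic over $\ff\langle z\rangle$.
It follows that $Z_ic_j=S^{-1}YZ_ig=0$ for all $i$, and so $c_j\in\ff$.
Since $c_j-b_{j+1}$ is an integer combination of derivatives of $b_1,\ldots,b_j$, induction on $j$ finishes the proof.
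\end{proof}

\section{Miura transformations of large order}

We work in the analytic setting and consider an equation
\begin{equation}\label{eq-evol}
v_t=G(x,t,v,v_1,\ldots,v_k),\qquad k=\ord(G/v)\geq2 .
\end{equation}
A differential function $P$ of $u$ of order $N\geq1$ is a {\it Miura transformation} onto (\ref{eq-evol}) if there is an equation $u_t=\widetilde G$ such that
$$DP=G\circ P,\qquad\text{where }\ D=\frac{\partial}{\partial t}+\sum_i(\partial^i\widetilde G)\frac{\partial}{\partial u_i}.$$
Comparing orders gives $\ord\widetilde G=k$.
Linearizing gives
\begin{equation}\label{eq-lin}
\ell_G\,\ell_P=\ell_P\,\ell_{\widetilde G}+D\ell_P,
\end{equation}
where $\ell_G=\ell_{G/v}$ and $D$ acts on coefficients.

A {\it point transformation} is a change $v\mapsto\Phi(x,t,v)$ with $\Phi_v\neq0$. It preserves $k$ and $N$.
We call (\ref{eq-evol}) {\it linear} if $G=Lv+c$, and {\it of Burgers type} if $G\circ(\psi'/\psi)=(L\psi/\psi)'$, for some $L\in\ff[\partial]$ and $c\in\ff$.

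We first describe the leading coefficients in an identity of the form (\ref{eq-lin}).

\begin{lemma}\label{lm-rec}
Let $\ell_{\widetilde G}=\sum_ih_i\partial^{k-i}$, where $k\geq2$ and $h_0=g$ is a nonzero element of $\ff$.
Let $M=\sum_{i\geq0}m_i\partial^{k-i}$ and $Q=\sum_{s\geq0}q_s\partial^{n-s}$, with $q_0\neq0$, satisfy $MQ=Q\ell_{\widetilde G}+DQ$.
Then $m_0=g$ and
\begin{equation}\label{eq-first}
kg\,q_0'/q_0+m_1=h_1+ng'.
\end{equation}
Let $2\leq j\leq k$. Suppose that $\ord m_i\leq k+i-2$ for $1\leq i<j$, and $\ord q_s\leq k+s-2$ for $0\leq s\leq j-2$.
Then, for some $\epsilon$ of order at most $k-1$,
\begin{equation}\label{eq-rec}
kg\,q_{j-1}'+\epsilon\,q_{j-1}+q_0m_j\in\A_{k+j-2}.
\end{equation}
If also $\ord m_j\leq k+j-2$, then $\ord q_{j-1}\leq k+j-3$.
\end{lemma}
\begin{proof}
Since $g\in\ff$, we have $\widetilde G\in\A_k$ and $\ord h_i\leq k-1$ for all $i$.
For $0\leq j\leq k$, the coefficient of $\partial^{n+k-j}$ gives
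$$\sum_{i+r+s=j}\left[\binom{k-i}{r}m_i\,\partial^rq_s-\binom{n-s}{r}q_s\,\partial^rh_i\right]=
\begin{cases}0,&j<k,\\ Dq_0,&j=k.\end{cases}$$
The cases $j=0,1$ are the first two assertions.

Let $j\geq2$. The terms with $s=j$ cancel.
The terms with $s=j-1$, together with $q_0m_j$, form the left side of (\ref{eq-rec}), with $\epsilon=m_1-h_1-(n-j+1)g'$.
Among the remaining terms, $g\,\partial^{j-s}q_s$, $q_0\,\partial^{j-1}h_1$ and, for $j=k$, $Dq_0$ lie in $\A_{k+j-2}$.
All the others have order at most $k+j-3$. This proves (\ref{eq-rec}).

Finally, if $\ord m_j\leq k+j-2\leq\ord q_{j-1}$, then $q_{j-1}'$ has larger order than everything else in (\ref{eq-rec}), which is impossible.
\end{proof}

\begin{theorem}\label{th-miura}
For an equation (\ref{eq-evol}) the following are equivalent.
\begin{enumerate}
\item[1)] It admits a Miura transformation of order greater than $2k-2$.
\item[2)] It admits Miura transformations of every order.
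\item[3)] A point transformation makes it linear or of Burgers type.
\end{enumerate}
\end{theorem}
\begin{proof}
To prove 3) $\Rightarrow$ 2), consider a linear equation. After subtracting a solution, we may write it as $v_t=Lv$.
Let $\chi\in\ff$ be a nonzero solution of the adjoint equation $\chi_t=-L^*\chi$.
Both solutions exist by the Cauchy--Kovalevskaya theorem.
Then $(\chi v)_t=(L_1v)'$ for some $L_1\in\ff[\partial]$ of order $k-1$.
So $v=u_1/\chi$ is a Miura transformation from the linear equation $u_t=L_1(u_1/\chi)$.
Iterating gives all orders, and composing with $\psi'/\psi$ handles equations of Burgers type.
The implication 2) $\Rightarrow$ 1) is clear.

For 1) $\Rightarrow$ 3), let $v=P$ have order $N$ and separant $S$.
We regard differential functions of $v$ as functions of $u$, and take all orders with respect to $u$.
Then:
\begin{enumerate}
\item[($\star$)] a differential function of $v$ of order at most $N$ depends only on $x,t,v$, and one of order less than $N$ lies in $\ff$.
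\end{enumerate}
Write $\ell_G=\sum_ig_i\partial^{k-i}$ and $\ell_{\widetilde G}=\sum_ih_i\partial^{k-i}$.

\medskip
{\it Normalization.} Here we use only $N>k$.
By (\ref{eq-lin}), $g_0=h_0$ has order at most $k$, so $g=g_0\in\ff$ by ($\star$).
Thus Lemma \ref{lm-rec} applies to $M=\ell_G$ and $Q=\ell_P$, and
\begin{equation}\label{eq-g1}
g_1=h_1+Ng'-kg\,S'/S .
\end{equation}
So $g_1$ depends only on $x,t,v,v_1$.
Differentiating with respect to $u_{N+1}$ gives $\partial g_1/\partial v_1=-kg\,S_{u_N}/S^2$.
By ($\star$), $\alpha=S_{u_N}/S^2$ is a function of $x,t,v$.
Choose $\Phi$ with $\Phi_{vv}+\alpha\Phi_v=0$ and $\Phi_v\neq0$.
Then $\Phi(P)$ is affine in $u_N$.
After this point transformation we have $P\in\A_N$.

Now (\ref{eq-g1}) shows that $g_1\in\A_N$, so $g_1=cv+f$ with $c,f\in\ff$.
If $c=0$, then (\ref{eq-g1}) gives $\ord S\leq k-2$.
If $c\neq0$, we replace $v$ by $cv/(kg)$, which multiplies $S$ by an element of $\ff$.
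We are left with two cases:
\begin{enumerate}
\item[I.] $g_1\in\ff$ and $\ord S\leq k-2$;
\item[II.] $v=\phi'/\phi+e$, where $\phi=1/S$ has order less than $N$ and $\ord e\leq k-1$.
\end{enumerate}

\medskip
{\it Case I.} Keep $M=\ell_G$ and $Q=\ell_P$, so that $q_s=P_{u_{N-s}}$.
We prove by induction on $j=2,\ldots,k$ that
\begin{equation}\label{eq-claim}
N\geq k+j-1\quad\Longrightarrow\quad g_j\in\ff\ \text{ and }\ \ord q_{j-1}\leq k+j-3 .
\end{equation}
By Lemma \ref{lm-rec}, the second conclusion follows from the first.
With $q=q_{j-1}$, the lemma also gives
\begin{equation}\label{eq-caseI}
kg\,q'+\epsilon q+Sg_j\in\A_{N-1}.
\end{equation}
Since $N-j+1\geq k$, we have $q_{u_N}=S_{u_{N-j+1}}=0$.

Let $j=2$. Then (\ref{eq-caseI}) shows that $g_2\in\A_N$, so $g_2=c_2v+f_2$ with $c_2,f_2\in\ff$.
The coefficient of $u_N$ gives $kg\,q_{u_{N-1}}=-c_2S^2$, which has order at most $N-3$.
Now differentiate (\ref{eq-caseI}) twice with respect to $u_{N-1}$.
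We have
$$(q')_{u_{N-1}u_{N-1}}=(q_{u_{N-1}u_{N-1}})'+2q_{u_{N-1}u_{N-2}}=0,$$
and $\epsilon q$ contributes nothing because $\ord\epsilon\leq N-2$.
What remains is $c_2S\,q_{u_{N-1}}=0$.
Hence $c_2^2S^3=0$ and $g_2\in\ff$.

Let $j\geq3$. Then also $q_{u_{N-1}}=(q_1)_{u_{N-j+1}}=0$, because $\ord q_1\leq k-1$.
So $g_j$ has order less than $N$ by (\ref{eq-caseI}), and $g_j\in\ff$ by ($\star$).

This proves (\ref{eq-claim}). If $N\geq2k-1$, all $g_j$ lie in $\ff$, and the equation is linear.

\medskip
{\it Case II.} Let $N\geq2k-1$.
Differentiating $v=\phi'/\phi+e$ with respect to $u_N$ gives $\phi_{u_{N-1}}=1$.
Let $J=\partial\circ\phi^{-1}$, so that $\ell_P=J\ell_\phi+\ell_e$, and put
$$Q=J^{-1}\ell_P=\ell_\phi+\phi\,\partial^{-1}\ell_e,\qquad
M=J^{-1}(\ell_GJ-DJ)=\phi\,(\partial^{-1}\ell_G\partial)\,\phi^{-1}+\frac{D\phi}{\phi}.$$
By (\ref{eq-lin}), Lemma \ref{lm-rec} applies to these operators, with $n=N-1$.
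The operator $\phi\,\partial^{-1}\ell_e$ has order at most $k-2<N-k$, so $q_s=\phi_{u_{N-1-s}}$ for $s\leq k-1$.
In particular,
\begin{equation}\label{eq-qs}
q_0=1,\qquad \ord q_s\leq N-2\quad(1\leq s\leq k-1).
\end{equation}

For a function $f$, let $\theta_f$ be the automorphism of the ring of pseudo-differential operators that fixes functions and sends $\partial$ to $\partial+f$.
Put
$$W=\theta_{-v}(\partial^{-1}\ell_G\partial)=\sum_{i\geq0}w_i\partial^{k-i}.$$
The $w_i$ are differential functions of $v$.
Since $\phi\,\partial\,\phi^{-1}=\partial-v+e$, we have $M=\theta_e(W)+D\phi/\phi$.
Let $r_j=w_j$ for $j<k$, and $r_k=w_k+D\phi/\phi$.
If $j\leq k$ and $w_0,\ldots,w_{j-1}\in\ff$, then $m_j-r_j$ is a differential polynomial in $e$ over $\ff$ of weight at most $j$, where $\partial^ie$ has weight $i+1$.
So $m_j-r_j$ has order at most $k+j-2$, and it lies in $\A_{k+j-2}$ if $j\geq2$.

We have $w_0=g$, and $w_1\in\ff$ by (\ref{eq-first}) and ($\star$).
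Suppose that $2\leq j\leq k$, that $w_0,\ldots,w_{j-1}\in\ff$, and that $\ord q_s\leq k+s-2$ for $s\leq j-2$.
Then (\ref{eq-rec}) and (\ref{eq-qs}) give $r_j\in\A_{N-1}$.
If $j<k$, this means $w_j\in\ff$, and then $\ord q_{j-1}\leq k+j-3$ by the lemma.
By induction,
$$w_0,\ldots,w_{k-1}\in\ff,\qquad r_k\in\A_{N-1}.$$

Since $G=Dv=(D\phi/\phi)'+De$, the differential function $\Xi=G+w_k'$ of $v$ equals $r_k'+De$.
Both $r_k'$ and $De$ have order at most $N$, and their derivatives with respect to $u_N$ have order at most $N-2$.
For $De$ this derivative is $0$ or $g\,e_{u_{k-1}}$.
So $\Xi$ depends only on $x,t,v$, and $\Xi_v/\phi$ has order at most $N-2$.
By ($\star$), $\Xi_v\in\ff$.
As $\phi$ has order exactly $N-1$, we get $\Xi_v=0$.

Choose $f\in\ff$ with $f'=\Xi$, and put $h=f-w_k$, so that $G=h'$.
For a new unknown $\psi$, substitute $v=\psi'/\psi$.
The linearization of $\psi h$ with respect to $\psi$ is
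$$h+\psi\,\ell_{h/v}\,\partial\,\psi^{-1}=h+W .$$
This is a differential operator $L$, and its coefficients $w_0,\ldots,w_{k-1},f$ lie in $\ff$.
Since $\psi h$ is homogeneous of degree one, Euler's identity gives $\psi h=L\psi$.
So the equation is of Burgers type.
\end{proof}

The normalization step and the case $j=2$ of (\ref{eq-claim}) use only $N>k$.
If $g_0,g_1\in\ff$, then (\ref{eq-g1}) leads to Case I without any point transformation.
This gives a better bound for many equations.

\begin{cor}\label{cor-k}
Let $\ell_G=\sum_ig_i\partial^{k-i}$.
Suppose that $g_0\notin\ff$, or that $g_0,g_1\in\ff$ and $g_2\notin\ff$.
Then every Miura transformation onto (\ref{eq-evol}) has order at most $k$.
\end{cor}

\begin{example}
The equation $v_t=v^{5/2}v_5$ satisfies the first condition.
The KdV and modified KdV equations, all their higher flows, and the Sawada--Kotera and Kaup--Kupershmidt equations satisfy the second.
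\end{example}

\begin{example}
Let $f(v)$ be a function that is not affine.
Then $v=u_k$ is a Miura transformation of order $k$ from $u_t=f(u_k)$ onto $v_t=\partial^kf(v)$.
By Corollary \ref{cor-k} there is none of larger order.
\end{example}

\begin{remark}
The last example shows that the best possible constant in Theorem \ref{th-miura} lies between $k$ and $2k-2$.
So the theorem is sharp for $k=2$.
We do not know whether $2k-2$ can always be replaced by $k$.
\end{remark}

\section{Commuting differential rational functions}

From now on $\ff$ is differentially closed, and $A^n$ denotes the $n$-th iterate of $A\in\ff\langle y\rangle$ under composition.

Let $\Pi$ be one of the functions
$$\Pi(\psi)=\psi^n\quad(n\geq1),\qquad \Pi(\psi)=\psi'/\psi .$$
Then $\ff\langle\Pi(\psi)\rangle$ is the fixed field in $\ff\langle\psi\rangle$ of the group $U_\Pi$ of maps $\psi\mapsto c\psi$, where $c^n=1$ in the first case and $c\in\cc^*$ in the second.
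We call $L$ {\it admissible} for $\Pi$ if $L\psi=L_0\psi+c$ with $0\neq L_0\in\ff[\partial]$ and $c\in\ff$, where $c=0$ unless $\Pi(\psi)=\psi$.
For such $L$ there is a unique $L_\Pi\in\ff\langle y\rangle$ with
$$L_\Pi\circ\Pi=\Pi\circ L .$$
If $L$ and $M$ commute, so do $L_\Pi$ and $M_\Pi$.

\begin{theorem}\label{th-ritt}
Let $A,B\in\ff\langle y\rangle$ have orders $a,b\geq1$, and suppose that $A\circ B=B\circ A$.
Then at least one of the following holds.
\begin{enumerate}
\item[1)] There are $\Theta\in\ff\langle y\rangle\setminus\ff$ and pairwise commuting $\widetilde A,\widetilde B,\mu\in\ff\langle y\rangle$, with $\mu$ a M\"obius transformation, such that
$$A\circ\Theta=\Theta\circ\widetilde A,\qquad B\circ\Theta=\Theta\circ\widetilde B,\qquad \widetilde A^{\,b}=\mu\circ\widetilde B^{\,a}.$$
\item[2)] After conjugation by a M\"obius transformation, $A=L_\Pi$ and $B=M_\Pi$ for some $\Pi$ as above and some commuting admissible $L$ and $M$.
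\end{enumerate}
\end{theorem}

The proof will produce, outside case 1), a generator $w$ for which $\Gamma_w$ has all its coefficients in $\ff\langle w\rangle$.
We first show that this property forces case 2).

\begin{lemma}\label{lm-dich}
Let $T$ be a tower and $z\in\overline T\setminus\ff$.
Suppose that $\Gamma_z\in\Psi_2(\ff\langle z\rangle)$ has constant term zero.
Let $\sigma$ be an automorphism of $\overline T$ such that $P=\sigma z$ is a differential function of $z$ of order $a\geq1$, with separant $S$.
\begin{enumerate}
\item[1)] If $\Gamma_z=0$, then $P=L_0z+c$ with $L_0\in\ff[\partial]$ and $c\in\ff$.
\item[2)] If $\Gamma_z\neq0$, there is a nonzero $\beta\in\Psi(\ff)$ of negative order, independent of $\sigma$, such that $\ell_{\log S}=\beta(\ell_P-1)$. In particular, $S\notin\ff$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell_P=\sum_sq_s\partial^{a-s}$, with $q_0=S$ and $q_s=0$ for $s>a$.
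By Lemma \ref{lm-tower},
\begin{equation}\label{eq-inv}
\sigma(\Gamma_z)[\ell_P]=\sum_s\ell_{q_s}\otimes\partial^{a-s}+\ell_P\cdot\Gamma_z .
\end{equation}
If $\Gamma_z=0$, then all $q_s$ lie in $\ff$, and 1) follows.

Otherwise, write $\Gamma_z=\beta\otimes\partial^{-p}+\cdots$ with $\beta\neq0$, where the dots contain lower powers of $\partial$ in the second factor.
The order of $\beta$ is negative: for $p=0$ because the constant term vanishes, and for $p\geq1$ by symmetry.
Comparing powers of $\partial$ in the second factor of (\ref{eq-inv}), we find that $q_s\in\ff$ for $s<p$, and
\begin{equation}\label{eq-beta}
\ell_f=\sigma(\beta)\,\ell_P-\beta,\qquad\text{where }\
f=\begin{cases}\log S,&p=0,\\ q_p/S,&p\geq1.\end{cases}
\end{equation}

We claim that $\beta\in\Psi(\ff)$.
Write (\ref{eq-beta}) for $\sigma^i$ in place of $\sigma$, and apply $\sigma^{-i}$ to it.
With $u=\sigma^{-i}z$, we obtain a differential function $f_i$ of $u$, or the logarithm of one, such that
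$$\ell_{f_i/u}\,\ell_{z/u}^{-1}=\beta-\sigma^{-i}(\beta)\,\ell_{z/u}^{-1}.$$
The last term has order less than $-ia$.
By Lemma \ref{lm-tower}, $\Gamma_{z/u}$ has constant term zero, so $S_{z/u}$ has order less than $ia$.
Lemma \ref{lm-const} now shows that the coefficients of $\partial^{-1},\ldots,\partial^{-ia}$ in $\beta$ lie in $\ff$.
Since $i$ is arbitrary, the claim follows.
Thus (\ref{eq-beta}) becomes $\ell_f=\beta(\ell_P-1)$.

It remains to exclude $p\geq1$.
Let $\beta=\beta_0\partial^{-m}+\cdots$ with $\beta_0\neq0$, so that $f$ has order $r=a-m$.
If $p\geq1$, then $q_0,\ldots,q_{p-1}\in\ff$, and the coefficients of $\partial^r$ and $\partial^{r-p}$ give
$$f_{z_r}=\beta_0S\in\ff^*,\qquad f_{z_{r-p}}=\beta_0Sf+c\quad(c\in\ff).$$
Here $f_{z_{r-p}}$ means $0$ if $r<p$.
Differentiating the second equation with respect to $z_r$ gives $0=(\beta_0S)^2$, a contradiction.
\end{proof}

\begin{prop}\label{prop-normal}
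Let $T$ be a tower and $K=\ff\langle y\rangle\subset T$ a simple field with $\Gamma_y\in\Psi_2(K)$.
Let $\Sigma$ be a nonempty set of automorphisms $\sigma$ of $T$ such that $\sigma y\in K$ has positive order in $y$.
Then there are a generator $y^*$ of $K$ and a function $\Pi$ such that every $\sigma\in\Sigma$ satisfies $\sigma y^*=L_\Pi(y^*)$ for some admissible $L$.
\end{prop}
\begin{proof}
{\it Step 1: removing the constant term.}
Take $\sigma\in\Sigma$ and put $u=\sigma^{-1}y$ and $N=\ord(y/u)$.
Let $E$ be the algebraic closure of $\ff(u_0,\ldots,u_{N-1})$, and write $s=u_N$, so that $y\in E(s)$.
By Lemma \ref{lm-tower}, the constant term of $\Gamma_y$ is $\alpha=y_{ss}/y_s^2$.
It lies in $K$ and has order at most $N$ in $u$, so $\alpha\in\ff(y)$.
Hence $s$, as an algebraic function of $y$ over $E$, satisfies
\begin{equation}\label{eq-ode}
s_{yy}+\alpha(y)\,s_y=0 .
\end{equation}
The algebraic solutions of (\ref{eq-ode}) are the affine functions of $s$ over $E$, and they include the conjugates of $s$ over $E(y)$.
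So $E(s)/E(y)$ is a Galois extension whose group is a finite group of affine maps.
Therefore $E(y)=E((s-s_0)^n)$ for some $s_0\in E$ and $n\geq1$.

Thus (\ref{eq-ode}) has a solution $\nu(y)^{1/n}$ with $\nu\in\mathrm{PGL}_2(E)$.
This condition on $\nu$ is algebraic over $\ff$, and $\ff$ is algebraically closed, so we may take $\nu\in\mathrm{PGL}_2(\ff)$.
Replace $y$ by $\nu(y)$ and put $z=y^{1/n}$.
Then $z$ is affine in $s$, so $\Gamma_z$ has constant term zero.
By (\ref{eq-law}), we still have $\Gamma_y\in\Psi_2(K)$, and $\Gamma_z\in\Psi_2(\ff\langle z\rangle)$.

Now let $\sigma\in\Sigma$ be arbitrary, extend it to $\overline T$, and apply Lemma \ref{lm-dich} to $P=\sigma z$.
If $\Gamma_z=0$, then $P=L_0z+c$.
If moreover $n\geq2$, then $c=0$, because the $n$-th power of $P$ lies in $\ff\langle z^n\rangle$.
So we can take $y^*=y$ and $\Pi(\psi)=\psi^n$.
Assume from now on that $\Gamma_z\neq0$.

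\medskip
{\it Step 2: the form of $P$.}
Let $-m<0$ be the order of $\beta$, and write
$$\beta^{-1}=-R\,\partial+c_0+X,$$
where $R\in\ff[\partial]$ has order $m-1$, $c_0\in\ff$, and $X\in\Psi(\ff)$ has negative order.
Note that $R$ does not depend on $\sigma$.
Since $\ell_{\log S}=\beta(\ell_P-1)$, the leading coefficient of $\ell_{\log S}$ lies in $\ff^*S$.
Let $r=\ord(S/z)\geq0$ and $g=P-z+R(S'/S)$. Then
$$\ell_g-c_0\,\ell_{\log S}=X\,\ell_{\log S}.$$
The left side is a differential operator $\sum_i\xi_i\partial^i$ with $(\xi_i)_{z_j}=(\xi_j)_{z_i}$.
The right side has order less than $r$, so $\xi_r=0$ and no $\xi_i$ depends on $z_r$.
If $X\neq0$, the leading coefficient of the right side lies in $\ff^*S$ and does depend on $z_r$.
Hence $X=0$ and $dg=c_0\,dS/S$.

As a differential in the variable $z_r$, the form $dS/S$ has a nonzero residue, and $dg$ has none.
So $c_0=0$ and $g\in\ff$.
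Choose $f_0\in\ff^*$ with $R(f_0'/f_0)=g$, and put $\lambda=f_0/S$. We obtain
\begin{equation}\label{eq-P}
P=z+R(\lambda'/\lambda).
\end{equation}

Since $S=S_{\sigma y/y}\,(z/P)^{n-1}$, the $n$-th power of $S$ lies in $K$.
So $h=P-z$ is a nonzero element of $K$, and $(z+h)^n=\sigma y\in K$.
As $[K(z):K]=n$, this forces $n=1$.
Thus $z=y$ and $\lambda\in K$.

\medskip
{\it Step 3: lifting to a linear operator.}
Embed $K$ in a simple field $\widehat K=\ff\langle\psi\rangle$ by $y=R(\psi'/\psi)$.
By (\ref{eq-P}), $\sigma|_K$ extends to the endomorphism $\hat\sigma$ of $\widehat K$ with $\hat\sigma\psi=\lambda\psi$.
The separant $S_{y/\psi}$ lies in $\ff^*\psi^{-1}$.
So the chain rule shows that $\hat\sigma\psi$ has the same order as $P$ and has separant $\lambda S=f_0\in\ff$.

Form the tower $\widehat T=\bigcup_i\hat\sigma^{-i}\widehat K$.
In both $T$ and $\widehat T$, the series $\Gamma_y$ is the limit of $\Gamma_{y/\sigma^{-i}y}$, so it is the same element of $\Psi_2(K)$.
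By (\ref{eq-law}), $\ell_{y/\psi}\cdot\Gamma_\psi\in\Psi_2(\widehat K)$.
Left multiplication by $\ell_{y/\psi}$ multiplies the part of top degree by $S_{y/\psi}(\partial\otimes1+1\otimes\partial)^m$.
Descending induction on the degree therefore gives $\Gamma_\psi\in\Psi_2(\widehat K)$.

Because the separant of $\hat\sigma\psi$ lies in $\ff$, the constant term of $\Gamma_\psi$ is zero.
Lemma \ref{lm-dich} applies to $\psi$ and $\hat\sigma$, and its second case is excluded for the same reason.
So $\lambda\psi$ is affine in $\psi$.
It is also homogeneous of degree one, so $\lambda\psi=L\psi$ with $L\in\ff[\partial]$ of positive order.

Suppose that $R$ has positive order.
Then there is $h\in\ff^*$ with $h'\neq0$ and $R(h'/h)=0$.
The substitution $\psi\mapsto h\psi$ fixes $y$, hence $\lambda$, so $Lh=hL$ as operators.
This is impossible for $h'\neq0$.
Therefore $R\in\ff^*$, and we can take $y^*=y/R=\psi'/\psi$ and $\Pi(\psi)=\psi'/\psi$.
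\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ritt}]
Let $\sigma,\tau$ be the commuting endomorphisms of $K=\ff\langle y\rangle$ with $\sigma y=A$ and $\tau y=B$.
They extend to commuting automorphisms of the tower $T=\bigcup_n(\sigma\tau)^{-n}K$.
By Theorem \ref{th-luroth}, every finitely generated differential extension $E\neq\ff$ of $\ff$ in $T$ is simple.
For $E=\ff\langle w\rangle$ put
$$o(E)=\ord(w/u)-\ord(y/u),\qquad u=(\sigma\tau)^{-n}y,\quad n\text{ large}.$$
Then $\trdeg E'/E=o(E)-o(E')$ for $E\subseteq E'$.
Also $o(\sigma E)=o(E)+a$ and $o(\tau E)=o(E)+b$.
So $\rho=\sigma^b\tau^{-a}$ preserves $o$.

\medskip
{\it Step 1: a larger simple field.}
For $i\leq j$, let $E_{i,j}$ be the compositum of $\rho^iK,\ldots,\rho^jK$.
It is simple and stable under $\sigma$ and $\tau$.
The numbers
$$\trdeg E_{0,n+1}/E_{0,n}=\trdeg\,(E_{-n,0}\cdot\rho K)/E_{-n,0}$$
do not increase with $n$, so they equal some $\delta\geq0$ for all $n$ from some $m$ on.
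Hence
\begin{equation}\label{eq-level}
o(E_{i,j})=o(E_{0,m})-\delta\,(j-i-m)\qquad\text{for }j-i\geq m .
\end{equation}

Let $K'$ be the algebraic closure of $E=E_{0,m}$ in $T$. We claim that $K'/E$ is finite.
Write $E=\ff\langle w_0\rangle$ and $\sigma w_0=A_0(w_0)$.
Let $E_1\subset T$ be a finite extension of $E$.
Then $E_2=E_1\cdot\sigma E_1$ is also finite over $E$.
Both fields are simple, say $E_i=\ff\langle w_i\rangle$.
We have
$$w_0=R_0(w_1),\qquad w_1=R_1(w_2),\qquad \sigma w_1=A_1(w_2),$$
with $R_0,R_1$ of order zero.
Then $R_0\circ A_1=A_0\circ R_0\circ R_1$, and (\ref{eq-deg}) gives $[E_1:E]\leq\deg R_0\leq\deg A_0$.
This proves the claim.

So $K'=\ff\langle w\rangle$ is simple, contains $K$, and is stable under $\sigma$ and $\tau$.
Write $y=\Theta(w)$, $\sigma w=\widetilde A(w)$ and $\tau w=\widetilde B(w)$.
Then $A\circ\Theta=\Theta\circ\widetilde A$ and $B\circ\Theta=\Theta\circ\widetilde B$.

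\medskip
{\it Step 2: the case $\delta=0$.}
By (\ref{eq-level}), $E_{0,m+1}$ is algebraic over both $E$ and $\rho E$.
So $\rho K'=K'$, and $\rho w=\mu(w)$ for a M\"obius transformation $\mu$.
Since $\rho$ commutes with $\sigma$ and $\tau$, and $\sigma^b=\tau^a\rho$, case 1) holds.

\medskip
{\it Step 3: the case $\delta>0$.}
By (\ref{eq-level}), the fields $E_{-n,m}$ and $E_{0,m+n}$ have transcendence degree $\delta n$ over $E$, and their compositum has transcendence degree $2\delta n$.
So they are algebraically independent over $E$.

The element $w$ has order $\delta n$ in a generator of either field.
By Lemma \ref{lm-tower}, each coefficient of $\Gamma_w$ is algebraic over both fields when $n$ is large.
It is therefore algebraic over $E$, and it lies in $T$.
Hence $\Gamma_w\in\Psi_2(K')$.

By Proposition \ref{prop-normal}, we can write $K'=\ff\langle\Pi(\psi)\rangle\subseteq\ff\langle\psi\rangle$ in such a way that $\sigma$ and $\tau$ extend from $K'$ by $\sigma\psi=L\psi$ and $\tau\psi=M\psi$, with $L$ and $M$ admissible.

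\medskip
{\it Step 4: descent to $K$.}
For large $n$, the field $K$ contains $K_0=(\sigma\tau)^nK'=\ff\langle\Pi(\Lambda\psi)\rangle$, where $\Lambda$ is admissible.
Let $V\subset\ff$ be the kernel of the linear part of $\Lambda$. It acts on $\ff\langle\psi\rangle$ by translations of $\psi$.
The fixed field of $V$ is $\ff\langle\Lambda\psi\rangle$, so the fixed field of the linear algebraic group $V\rtimes U_\Pi$ is $K_0$.

The field $\ff\langle\psi\rangle$ has constants $\cc$, and it is generated over $K_0$ by the finite-dimensional $\cc$-space $V+\cc\psi$, which is stable under this group.
So $\ff\langle\psi\rangle/K_0$ is a Picard--Vessiot extension with Galois group $V\rtimes U_\Pi$.
By the Galois correspondence \cite[Chapter VI]{Kolchin1973}, the intermediate field $K$ is the fixed field of a closed subgroup.
This subgroup contains $U_\Pi$, because $K\subseteq K'$.
It therefore equals $V_1\rtimes U_\Pi$ for a subspace $V_1\subseteq V$.

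Let $R\in\ff[\partial]$ be monic with kernel $V_1$, and put $\chi=R\psi$.
Then $K=\ff\langle\Pi(\chi)\rangle$.
Since $\sigma K\subseteq K$, the element $\Pi(RL\psi)$ is fixed by $V_1$.
No nonzero translation preserves $\Pi$, so $RL_0$ annihilates $V_1$, where $L_0$ is the linear part of $L$.
Hence $RL_0$ is divisible by $R$ on the right, and $\sigma\chi=L_1\chi$ with $L_1$ admissible.
Likewise $\tau\chi=M_1\chi$.

From $\Pi\circ L_1\circ M_1=\Pi\circ M_1\circ L_1$ we get $L_1\circ M_1=c\,M_1\circ L_1$ with $c\in\cc^*$, and the leading coefficients give $c=1$.
Finally, $y$ and $\Pi(\chi)$ differ by a M\"obius transformation.
So case 2) holds.
\end{proof}

\begin{remark}
If $\mu$ has finite order $d$ in case 1), then $A^{bd}=B^{ad}$, as in Ritt's theorem.
The assumption $a,b\geq1$ leaves out nothing new.
If $a\geq1$ and $b=0$, then (\ref{eq-deg}) shows that $B$ is a M\"obius transformation, and the case $a=b=0$ is the one treated by Ritt.
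\end{remark}

\begin{example}
The functions $A=y+y'^2$ and $B=A+1$ commute.
They satisfy 1) with $\Theta=y$ and $\mu=y-1$.
They have no common iterate, since $B^n=A^n+n$.
So $\mu$ cannot be omitted.
\end{example}

\begin{example}
Let $L=\partial$ and $M=\partial+1$.
For $\Pi(\psi)=\psi^2$ and $\Pi(\psi)=\psi'/\psi$ we obtain the commuting pairs
$$\left(\frac{y'^2}{4y},\ \frac{(y'+2y)^2}{4y}\right)\qquad\text{and}\qquad
\left(y+\frac{y'}{y},\ y+\frac{y'}{y+1}\right).$$
\end{example}

\section{Applications to autosubstitutions and differential polynomials}

An {\it autosubstitution} of an evolution equation is a Miura transformation from the equation to itself.
For instance, $v+v_1/v$ is an autosubstitution of the Burgers equation $v_t=v_2+2vv_1$.
The case of first order was treated in \cite{Novikov}. The following result holds in every order.

\begin{cor}
Suppose that an equation (\ref{eq-evol}) has an autosubstitution whose iterates are all defined, as happens when both are rational in the unknown and its derivatives.
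Then a point transformation makes the equation linear or of Burgers type.
\end{cor}
\begin{proof}
The iterates are Miura transformations of unbounded order, so Theorem \ref{th-miura} applies.
\end{proof}

For ordinary polynomials, the powers and the Chebyshev polynomials are exceptions in Ritt's theorem.
In positive order there are no nonlinear polynomial exceptions.

\begin{cor}
Let $A$ and $B$ be as in Theorem \ref{th-ritt}.
If $A$ is a differential polynomial of total degree at least $2$, then case 1) holds.
\end{cor}
\begin{proof}
Otherwise $\nu\circ A=L_\Pi\circ\nu$ for a M\"obius transformation $\nu$.
Both $A$ and $L_\Pi\circ\nu$ are nonconstant polynomials in $y_a$, so $\nu$ is affine.
Hence $L_\Pi$ is a differential polynomial of total degree at least $2$.
If $\Pi(\psi)=\psi^n$, this is impossible because $L_\Pi$ is homogeneous of degree one.
If $\Pi(\psi)=\psi'/\psi$, the separant of $L_\Pi$ lies in $\ff^*\cdot\psi/L\psi$.
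It is the reciprocal of a nonconstant differential polynomial in $y$, which is again impossible.
\end{proof}

\end{document}
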